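\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TSP}{\mathrm{TSP}}

\begin{document}
\title{An Algorithmic Barrier for the Euclidean Rainbow TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomly color the edges between $n$ random points of the unit square, using $n$ colors or slightly more. We show that the nearly shortest rainbow tours have an overlap gap. Consequently, neither dissection algorithms like Karp's nor polynomials of degree $o(n)$ can come within a fixed factor $1+\e_0$ of the optimum.
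\end{abstract}

\section{Introduction}
The shortest tour through $n$ random points of the unit square has length asymptotic to a constant times $\sqrt n$, as Beardwood, Halton and Hammersley \cite{BHH} proved. Karp \cite{Karp} showed that a tour of asymptotically this length is easy to find: cut the square into small cells, solve each cell, and patch the pieces together. Arora \cite{Arora} and Mitchell \cite{Mit} later developed dissection into approximation schemes for arbitrary points.

Bennett, Dubroff, Frieze and Pegden \cite{BDFP} introduced a colored version of the problem. Let $\cX$ consist of $n$ independent uniform points of $[0,1]^2$, and let $\chi$ give each edge of the complete graph on $\cX$ an independent uniform color from $[q]$. A set of edges is {\em rainbow} if it repeats no color, and $Z_{\TSP}$ is the length of the shortest rainbow tour. For $q=(1+\e)n$ they proved that $Z_{\TSP}=O(\sqrt n\log n)$ with high probability (w.h.p.), and that it exceeds the uncolored optimum by $\Omega(\sqrt n)$. They asked whether the logarithm is needed, whether Karp's algorithm has a rainbow analogue, and whether the methods of Arora and Mitchell carry over. For rainbow spanning trees there is no algorithmic difficulty, since matroid intersection finds the optimum.

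We show that for tours, when there are few spare colors, no algorithm that shares the locality of Karp's is asymptotically optimal. Fix $\cX$ and regard an algorithm as a map $f$ from colorings to real vectors indexed by the edges. It may depend on $\cX$ in any way, and its running time is unrestricted. Its {\em total influence} is
\[
I(f)=\sum_e\E\,\|f(\chi)-f(\chi^e)\|_2^2,
\]
where $\chi^e$ is $\chi$ with the color of $e$ resampled. We say that $f$ {\em $\e$-succeeds} if some rainbow tour $H$ of length at most $(1+\e)Z_{\TSP}$ satisfies $\|f(\chi)-\one_H\|_2^2\le\e n$. Thus $\e n$ edges of the output may be corrected free of charge.

\begin{theorem}\label{hard}
There are absolute constants $\e_0,C>0$ such that if $n\le q\le(1+\e_0)n$, then w.h.p.\ $\cX$ has the following property. Uniformly over all $f$,
\[
\Pr(f\text{ $\e_0$-succeeds}\mid\cX)\le C\left(\frac{I(f)}{n^2}\right)^{1/3}+o(1).
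\]
\end{theorem}

The bound extends to randomized algorithms by conditioning on their random choices. Here are two consequences.
\begin{enumerate}[(i)]
\item {\em Dissection fails.} Without looking at $\chi$, divide $\cX$ into cells of at most $k$ points and allot a palette to each. In each cell take the shortest spanning cycle that is rainbow in its palette, if there is one. Recoloring $e$ matters only if $e$ lies in the old or the new cycle, so $I(f)\le4kn$. The method therefore fails for every $k=o(n)$, however the patching of $\e_0n$ edges is done. If the cycle is an arbitrary function of the colors inside its cell, then $I(f)\le k^2n$, and the method fails for $k=o(\sqrt n)$.
\item {\em Polynomials of degree $o(n)$ fail.} If $f$ is a sum of functions that each depend on at most $d$ colors, then $I(f)\le2d\,\E\|f\|_2^2$. Under the natural normalization $\E\|f\|_2^2=O(n)$, this is $o(n^2)$ whenever $d=o(n)$.
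\end{enumerate}
The order $n^2$ cannot be improved, since (i) with $k=n$ shows that the exact optimum has $I(f)\le4n^2$. Theorem \ref{hard} is unconditional, but it concerns a class of algorithms. It does not exclude all polynomial time algorithms.

The proof needs to know how much length can be saved by repeating a few colors.

\begin{theorem}\label{length}
Let $n\le q\le2n$. There is a deterministic $\beta=\beta(n,q)=\Theta(1)$ such that
\begin{enumerate}[(a)]
\item $Z_{\TSP}=(\beta+o(1))\sqrt n$ w.h.p.;
\item for each fixed $\delta>0$, w.h.p.\ every tour with at least $(1-\delta)n$ distinct colors has length at least $(\beta-C\delta^{0.52})\sqrt n$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (a) incidentally removes the logarithm from the bound of \cite{BDFP}. What matters in (b) is that the exponent exceeds $1/2$. Repairing $\delta n$ colors is then much cheaper than visiting $\delta n$ scattered points.

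Call a tour {\em good} for $\chi$ if it is rainbow and has length at most $(\beta+\e)\sqrt n$. Call $(\chi,\chi')$ a {\em $\tau$-pair} if $\chi'$ is obtained from $\chi$ by resampling the color of each edge independently with probability $\tau$. Theorem \ref{hard} is a consequence of the following structural result.

\begin{theorem}\label{gap}
There are absolute constants $\e,c>0$ and $0<\D<1/100$ such that if $n\le q\le(1+\e)n$, then w.h.p.\ $\cX$ has the following property. For each $\tau\in[0,1]$, with probability at least $1-e^{-cn}$ over a $\tau$-pair, every $H$ good for $\chi$ and every $H'$ good for $\chi'$ satisfy
\[
|H'\setminus H|\notin[\D n,2\D n],\qquad\text{and moreover}\quad|H'\setminus H|>2\D n\ \text{ if }\tau\ge10\D.
\]
\end{theorem}

At $\tau=0$ this says that a local search through good tours, replacing at most $\D n$ edges in each move, never gets more than $\D n$ edges away from its starting point.

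Overlap gaps were introduced as an obstacle to algorithms by Gamarnik and Sudan \cite{GS}. They were extended to correlated instances in \cite{CGPR} and applied to low degree polynomials in \cite{GJW}. Our deduction of Theorem \ref{hard} from Theorem \ref{gap} follows Huang and Sellke \cite{HS}. A frozen phase was predicted by Martin, M\'ezard and Rivoire \cite{MMR} for multi-index matching, a mean-field relative of our problem. We know of no earlier overlap gap for a Euclidean tour problem. Such gaps are usually proved by a first moment or interpolation bound together with an estimate of the optimum. Here even the uncolored constant is unknown, and our argument makes no use of the value of $\beta$.

Section \ref{sec:basic} collects some elementary estimates. Section \ref{sec:repair} proves Theorem \ref{length}, by turning solutions of slightly altered instances into a spread distribution of repairs. Section \ref{sec:count} shows that there are few nearly optimal tours. Sections \ref{sec:gap} and \ref{sec:hard} prove Theorems \ref{gap} and \ref{hard}, and Section \ref{sec:open} lists some questions.

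\section{Notation and basic estimates}\label{sec:basic}
From now on the square is dilated to have side $\sqrt n$, and $n\le q\le2n$. The letters $C,c$ denote positive absolute constants that may change from line to line. We ignore rounding. The length of an edge is $|e|$, and the total length of a set of edges is $\ell(S)$. We often use the fact that any $j$ points in a square of side $a$ lie on a cycle of length at most $Ca\sqrt j$.

The {\em defect} of a tour is $n$ minus the number of colors on it. Equivalently, it is the least number of edges whose deletion leaves a rainbow set. Let $Z(m)$ be the least length of a tour of defect at most $m$ (infinite if there is none), and let $z(m)$ be the smallest median of $Z(m)$.

\paragraph{Concentration.}
An instance $(\cX,\chi)$ has $n$ independent coordinates, each consisting of the position of a vertex and the colors of its edges to earlier vertices. If every instance in $\mathcal A$ differs from every instance in $\mathcal B$ in at least $s$ coordinates, then McDiarmid's inequality \cite{McD} gives
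\begin{equation}\label{blow}
\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-s^2/n}.
\end{equation}
The same is true conditionally on $\cX$.

\begin{observation}\label{move}
If two instances differ in $s$ coordinates, there is a map from tours of the first to tours of the second that is at most $n^s$-to-one, adds at most $C\sqrt{sn}$ to the length, and adds at most $3s$ to the defect. If all positions agree, the identity map adds at most $2s$ to the defect.
\end{observation}
For the first statement, skip the $s$ vertices and then splice in a short path through them. The second is immediate.

Put $s_0=n^{0.52}$ and $\sigma=n^{0.76}$. Taking $s=n^{0.51}$ in \eqref{blow} shows that, for each $m$, w.h.p.
\begin{equation}\label{conc}
Z(m+s_0)\le z(m)+\sigma\qquad\text{and}\qquad Z(m-s_0)\ge z(m)-\sigma.
\end{equation}
The failure probability is uniform in $m$.

\paragraph{Groups.}
As in \cite{PB}, we order the points along a space-filling curve. Hilbert's curve is a measure preserving map $h$ from $[0,n]$ to the square with $|h(t)-h(t')|\le C|t-t'|^{1/2}$. So we may take $\cX$ to be the image of $n$ uniform points of $[0,n]$. Their spacings $g_i$ satisfy $\sum g_i^{100}\le Cn$ w.h.p. On this event, H\"older's inequality shows that
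\begin{equation}\label{consec}
\text{any $j$ edges between consecutive points have total length at most }Cj(n/j)^{0.005}.
\end{equation}
Given $k$, split the order into {\em groups} of between $k$ and $2k$ consecutive points, and let $d_k(v)$ be the diameter of the group of $v$. Then $d_k(v)^{200}\le Ck^{99}\sum g_i^{100}$, the sum being over the spacings inside that group. Hence $\sum_vd_k(v)^{200}\le Ck^{100}n$, and every set $U$ of vertices satisfies
\begin{equation}\label{diam}
\sum_{v\in U}d_k(v)\le C\sqrt k\,|U|\,(n/|U|)^{0.005}.
\end{equation}

\paragraph{Near edges.}
Let $\Gamma_R$ consist of the edges of length at most $R$ whose ends each have at most $10R^2$ other points within distance $R$. Its maximum degree is at most $10R^2$. By the Chernoff and Markov inequalities, with probability at least $1-R^3e^{-R^2}$,
\begin{equation}\label{near}
\text{every tour has at most $2n/R^3$ edges of length at most $R$ outside $\Gamma_R$.}
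\end{equation}

\section{Repairing repeated colors -- Theorem \ref{length}}\label{sec:repair}
We begin with a crude bound, obtained from the greedy algorithm of \cite{BDFP}.

\begin{lemma}\label{greedy}
For fixed $\delta\in(0,1/2)$ and large $n$, we have $z(\delta n)\le Cn\log^{3/2}(1/\delta)$.
\end{lemma}
\begin{proof}
For $\delta n\le j\le n$ let $a_j=K(n/j)\sqrt{\log(en/j)}$, where $K$ is a large constant. By convexity, applied to a grid of side $a_j/2$, any $j$ points span at least $cj^2a_j^2/n$ edges of length at most $a_j$. The probability that all these edges avoid a given set of $j$ colors is at most $\exp(-cK^2j\log(en/j))$. There are $\binom nj\binom qj$ choices of the two sets, so w.h.p.\ this never happens.

Start with $n$ trivial paths. When $j$ paths remain, at least $j$ colors are unused. Taking one end of each path, we can join two paths by an edge of unused color and length at most $a_j$. Stop at $j=\delta n$, when the total length is at most $Cn\log^{3/2}(1/\delta)$. Link the paths in the order of a short cycle through one end of each. This at most doubles the length and adds a further $Cn$.
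\end{proof}

The next lemma removes prescribed edges from a tour in many different ways.

\begin{lemma}\label{reroute}
Let $R$ be large and $k=R^{2.02}\le n$. Let $H$ be an oriented tour, and let $D\subseteq H$ have at most $k/10$ tails in each group. There is a random tour, obtained from $H$ by deleting $D$ and $2|D|$ other edges and inserting $3|D|$ edges outside $\Gamma_R$, such that
\begin{enumerate}[(a)]
\item the length increases by at most $3\sum d_k(v)$, summed over the tails $v$ of $D$;
\item any $s$ given edges are all inserted with probability at most $(Ck^{-2/3})^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat each $e\in D$ in turn. Choose uniformly a pair of undeleted edges of $H\setminus D$ with tails in the same group as the tail of $e$, subject to the three edges being disjoint and no two of them being joined in $\Gamma_R$. There are at least $\binom{0.7k}2-O(R^2k)\ge k^2/5$ choices. Write this {\em triple} as $xx',yy',ww'$ in the order of the current tour, and replace it by $xy,x'w,y'w'$. This reverses two segments, so the result is a tour. The triangle inequality gives (a).

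For (b), guess for each end of each given edge which of its two $H$-edges was deleted when the given edge was inserted. There are $4^s$ guesses. We obtain a graph with $s$ edges whose vertices are edges of $H$, and its nontrivial components must lie in distinct triples. A component on three vertices occurs with conditional probability at most $5/k^2$. A component on two vertices can be completed to a triple in at most $2k$ ways, so it contributes at most $10/k$. Thus a component with $i\le3$ edges contributes at most $Ck^{-2i/3}$.
\end{proof}

We identify a partial coloring with its set of (edge, color) pairs. The following is a version of one round of the spread lemma of \cite{ALWZ,FKNP}. Its proof is the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

\begin{lemma}\label{spread}
Let $W$ be a random partial coloring of a set $E$, in which the edges are independent and each receives each color with probability $p\le1/q$. Let $\mu$ be a distribution on a finite set of outcomes $\omega$. Suppose each outcome specifies a partial coloring $A_\omega$ of at most $N$ edges of $E$, and a set $U_\omega$ of at most $u$ other edges of $E$. Suppose also that $\mu(S\subseteq A_\omega)\le(p/K)^{|S|}$ for all $S$, where $K\ge1$. Then for $\theta>0$, with probability at least
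\[
1-2(2^NK^{-\theta})^{1/2}-pqu/\theta,
\]
there is an $\omega$ such that $|A_\omega\setminus W|\le\theta$ and $W$ colors at most $\theta$ edges of $U_\omega$.
\end{lemma}
\begin{proof}
Draw $\omega\sim\mu$ independently of $W$, and let $Y$ be $W$ overwritten by $A_\omega$. With respect to the law of $W$, the law of $Y$ has density
\[
L(Y)=\sum_{\omega'}\mu(\omega')\,p^{-|A_{\omega'}|}\,\one[A_{\omega'}\subseteq Y].
\]
Draw $\omega'$ with probability proportional to its term in this sum. By Bayes' rule, $(\omega',Y)$ is distributed as $(\omega,Y)$. So the expected number of edges of $U_{\omega'}$ colored by $Y$, and hence by $W$, is at most $pqu$.

Next, $A_{\omega'}\setminus W\subseteq A_\omega\cap A_{\omega'}$. Let $L'$ be the part of the sum in which this intersection has more than $\theta$ elements. For fixed $\omega$ and $\omega'$ we have $\Pr(A_{\omega'}\subseteq Y)\le p^{|A_{\omega'}\setminus A_\omega|}$. Therefore
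\[
\E L'\le\sum_{j>\theta}\binom NjK^{-j}\le2^NK^{-\theta}=:t^2.
\]
Also $\Pr(L(Y)\le t)\le t$, because $L$ is the density of $Y$. It follows that
\[
\Pr(|A_\omega\cap A_{\omega'}|>\theta)=\E(L'/L)\le2t.\qedhere
\]
\end{proof}

We now come to the main step. A fixed tour has too few unused colors to be repaired cheaply. So we give false colors to the edges at some random vertices, solve the altered instance, and then discard the falsely colored edges. This frees a supply of colors that is itself well spread.

\begin{lemma}\label{repair}
There is a constant $R_0$ such that the following holds for large $n$. Let
\[
R_0\le R\le n^{0.2},\qquad n/R^3\le m\le n/R,\qquad t\le nR^{0.015}.
\]
Suppose that, with probability at least $0.999$, some tour has length at most $t$, defect at most $m$, and at most $mR^{1/3}$ edges longer than $R$. Then $z(0.98m)\le t+mR^{1.03}$.
\end{lemma}
\begin{proof}
Let $k=R^{2.02}$ and $r=R^{0.02}$. In this proof $o(1)$ refers to $R\to\infty$. Starting with a random instance $(\cX,\chi_0)$, perform the following experiment.

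\medskip
{\em Step 1.} Choose $m$ independent pairs $(u_i,v_i)$, with $u_i$ a uniform vertex and $v_i$ uniform in its group. Resample the color of every edge that meets a chosen vertex, and call the result $\tilde\chi$. By a fixed rule that looks only at $(\cX,\tilde\chi)$, select a tour $H$ as in the hypothesis, and a set $D_0\subseteq H$ of $m$ edges with $H\setminus D_0$ rainbow under $\tilde\chi$.

{\em Step 2.} Call a pair {\em usable} if
\begin{itemize}
\item its vertices are at distance at least $3$ in $H$ from each other and from all other pairs;
\item the four edges of $H$ at its vertices lie in $\Gamma_r\setminus D_0$;
\item neither of its vertices is joined in $\Gamma_R$ to an $H$-neighbor of the other.
\end{itemize}
Let $a$ be the number of usable pairs. Interchange the two vertices of each usable pair in the tour. Each interchange deletes four edges and inserts four edges outside $\Gamma_R$, one of which we designate as {\em leading}. Let $F$ be the set of $4a$ colors that $\tilde\chi$ gives to the deleted edges.

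{\em Step 3.} Orient the tour, and choose $D\subseteq D_0$ of size $m/30$ with at most $k/10$ tails in each group. This is possible because groups have at most $2k$ points. Apply Lemma \ref{reroute} to obtain a tour $H^*$. An edge of $H^*$ is {\em old} if it belongs to $H$ and was never deleted, and is {\em new} otherwise.

{\em Step 4.} Color the new edges that are not leading by a uniformly random injection into $F$. Then color the leading edges of $H^*$ by a uniformly random injection into the colors that appear neither on the edges just colored nor, under $\tilde\chi$, on old edges outside $D_0$. Let $A$ be the resulting coloring of the new edges.

\medskip
The experiment {\em succeeds} if \eqref{diam} holds, \eqref{near} holds for both $R$ and $r$, the tour $H$ exists, and $a\ge0.999m$. Step 4 is then possible. Its first injection has at most $3a+m/10\le4a$ edges to color. Its second has at least $0.9m$ more colors than edges, since at least $0.9m$ edges of $D_0$ are old.

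Given $\cX$ alone, $\tilde\chi$ is uniform and independent of the pairs. So $(H,D_0)$ is independent of the pairs, and under \eqref{near} a given pair is unusable with probability
\[
O\left(\frac mn+\frac t{rn}+\frac1{r^3}+\frac{R^2}k\right)=o(1).
\]
Thus the experiment succeeds with probability at least $0.99$. With probability at least $0.98$, the instance $(\cX,\chi_0)$ is one for which it succeeds with conditional probability at least $1/2$. Fix such an instance, and let $\mu$ be the law of the experiment conditioned on success.

\begin{claim}\label{isspread}
For every $S$ we have $\mu(S\subseteq A)\le(CR^{-0.455}/n)^{|S|}$.
\end{claim}
\begin{proof}
The conditioning on success costs a factor of at most $2$. At the cost of a factor $3^{|S|}$, specify which edges of $S$ are leading, which are other edges from Step 2, and which come from Step 3. Let their numbers be $s_1,s_2,s_3$, and put $b=\max\{s_1,\lceil(s_1+s_2)/4\rceil\}$. Four things must happen, and we bound the probability of each given the random choices that precede it.

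First, a pair that inserts $xy$ consists of one of $x,y$ and a $\Gamma_r$-neighbor of the other. So at least $b$ of the chosen pairs lie in a fixed set of at most $40r^2(s_1+s_2)\le160r^2b$ ordered pairs. This has probability at most
\[
\binom mb\left(\frac{160r^2b}{nk}\right)^b\le C^{|S|}\left(\frac mn\right)^{s_1}\left(\frac{r^2}k\right)^{(s_1+s_2)/4}.
\]
Second, $s_2+s_3$ given distinct colors lie in $F$. They must therefore be drawn in Step 1 for the at most $20r^2m$ edges of $\Gamma_r$ that meet chosen vertices. This has probability at most $(20r^2m/n)^{s_2+s_3}$. Third, Step 3 inserts $s_3$ given edges, which has probability at most $(Ck^{-2/3})^{s_3}$. Fourth, the two injections agree with $S$. Both have ranges of size at least $0.9m$, so this has probability at most $(C/m)^{|S|}$.

The product is at most $(Cr^{2.5}k^{-1/4}/n)^{|S|}$, which is the stated bound.
\end{proof}

Apply Lemma \ref{spread} with $E$ the complement of $\Gamma_R$, and with $p=R^{-0.4}/q$, $N=5m$ and $\theta=m/1000$. By Claim \ref{isspread} we can take $K=cR^{0.055}$. Let $U_\omega$ be the set of old edges outside $\Gamma_R$, so that we can take $u=2mR^{1/3}$ by \eqref{near}. The lemma supplies an outcome with probability $1-o(1)$.

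Let $\chi$ be $\chi_0$ overwritten by $W$. Unconditionally, $(\cX,\chi)$ is a random instance. From the tour $H^*$ of our outcome, discard
\begin{itemize}
\item the old edges in $D_0$, of which there are at most $29m/30$;
\item the old edges that meet unusable pairs, at most $4m/1000$;
\item the old edges colored by $W$ and the new edges on which $W$ differs from $A$, together at most $2m/1000$.
\end{itemize}
On the remaining old edges $\chi=\tilde\chi$, and on the remaining new edges $\chi=A$. So the remainder is rainbow, and $H^*$ has defect at most $0.98m$ under $\chi$. An interchange adds at most $4d_k(u_i)$ to the length, so \eqref{diam} gives
\[
\ell(H^*)\le t+CR^{1.01}m(n/m)^{0.005}\le t+mR^{1.03}.
\]
All this happens with probability greater than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Let $\delta_0$ be a small absolute constant, and put
\[
\Psi(m)=\delta_0^{-0.53}\,n\,(m/n)^{0.52},\qquad m_i=0.99^i\delta_0n.
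\]
Let $m_*$ be the first $m_i$ that is at most $n^{0.6}$. Note that $\sigma=o(\Psi(m_*))$ and $s_0=o(m_*)$. We prove by induction that each $m=m_i\ge m_*$ satisfies
\begin{equation}\label{ind}
z(m)+\Psi(m)\le z(m')+\Psi(2m')\qquad\text{for all }m'\ge m.
\end{equation}
For $m=m_0$ this holds because $\Psi(2m_0)-\Psi(m_0)\ge0.4\delta_0^{-0.01}n\ge z(m_0)$, by Lemma \ref{greedy}.

\begin{claim}\label{tails}
Suppose \eqref{ind} holds for $m\ge m_*$. Let $J\ge\max\{m,n/R^2\}$ and $JR\ge10\Psi(J)$. Then w.h.p.\ some tour has length at most $z(m)+\sigma$, defect at most $m+s_0$, and at most $CJ$ edges longer than $R$.
\end{claim}
\begin{proof}
A tour with more than $Cn/R^2$ edges longer than $R$ can be shortened by at least $R$ by replacing two edges (compare \cite{SS}). To see this, orient it and consider a grid of side $2^iR/10$. At most $Cn/(4^iR^2)$ ordered pairs of squares can be joined by an edge with length in $(2^iR,2^{i+1}R]$. So for some $i\ge0$ two such edges $xx',yy'$ join the same ordered pair, and we replace them by $xy,x'y'$.

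By \eqref{conc}, w.h.p.\ there is a tour with the stated length and defect. If it has too many long edges, we can make $J$ of these moves. The result has defect at most $4J-s_0$ and length at most $z(m)+\sigma-JR$. But w.h.p., by \eqref{conc} and \eqref{ind},
\[
Z(4J-s_0)\ge z(4J)-\sigma\ge z(m)-3\Psi(J)-\sigma.
\]
This contradicts $JR\ge10\Psi(J)$.
\end{proof}

Assume \eqref{ind} for $m=m_i$, and let $R=(\Psi(m)/m)^{0.9}$. Then
\[
\delta_0^{-0.9}\le R\le n^{0.2}\qquad\text{and}\qquad R^{-2.32}\le m/n\le R^{-1.1}.
\]
Claim \ref{tails} applies with $J=mR^{0.32}$, since $\Psi(J)/J\le R^{0.96}$. Also, \eqref{ind} with $m'=m_0$ gives $z(m)+\sigma\le2\delta_0^{-0.01}n\le nR^{0.015}$. So Lemma \ref{repair} applies with $m+s_0$ in place of $m$, and yields
\[
z(0.99m)\le z(m)+\sigma+2mR^{1.03}\le z(m)+\frac{\Psi(m)}{200}\le z(m)+\Psi(m)-\Psi(0.99m).
\]
This proves \eqref{ind} for $m_{i+1}$ when $m'\ge m$. For $m_{i+1}\le m'<m$, use $z(m')\ge z(m)$ and $\Psi(2m')\ge\Psi(m)$. The induction is complete.

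Define $\beta=z(m_*)/n$. It is $O(1)$ by \eqref{ind}, and $\Omega(1)$ by \cite{BHH}. By \eqref{conc} and \eqref{ind}, w.h.p.\ $Z(0)\ge\beta n-\sigma$, and for fixed $\delta$, w.h.p.
\begin{equation}\label{holder}
Z(\delta n)\ge z(\delta n+s_0)-\sigma\ge(\beta-C\delta^{0.52})n.
\end{equation}
This proves (b) and the lower bound in (a).

It remains to remove the last defects. Apply Claim \ref{tails} with $m=J=m_*$ and $R=n^{0.35}$, together with \eqref{near}. W.h.p.\ there are a tour $H$ of length at most $\beta n+\sigma$ and a set $D\subseteq H$ of $Cm_*$ edges such that $H\setminus D$ is rainbow and lies in $\Gamma_R$. We can choose these after exposing only the colors on $\Gamma_R$. Since $k=n^{0.707}\gg|D|$, Lemma \ref{reroute} applies, and by \eqref{diam} it adds $O(n^{0.96})$ to the length. Color the inserted edges by a uniformly random injection into the colors absent from the surviving edges. The resulting partial coloring $A$ satisfies
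\[
\Pr(S\subseteq A)\le(Ck^{-2/3}/m_*)^{|S|}\le n^{-1.07|S|}.
\]
We use the theorem of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.6]{FKNP}: if a random set $A$ of size at most $N$ has $\Pr(S\subseteq A)\le\kappa^{-|S|}$ for all $S$, then a binomial random set of density at least $C\kappa^{-1}\log N$ contains a possible value of $A$ with probability tending to $1$ as $N\to\infty$. So if each (edge, color) pair outside $\Gamma_R$ were present independently with probability $1/q$, then w.h.p.\ some $A$ would be present.

Now pass to a true coloring one edge at a time, as in McDiarmid's coupling \cite{Mc80} (see also \cite{HY}). Each $A$ uses at most one color on each edge. So, given the other edges, either success is certain or it requires the current edge to carry one of some $j$ colors. As $j/q\ge1-(1-1/q)^j$, the probability of success never decreases. Thus w.h.p.\ $Z(0)\le\beta n+o(n)$.
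\end{proof}

\section{Counting nearly optimal tours}\label{sec:count}
Let $\cN_\e$ be the set of tours of defect at most $\e n$ and length at most $(\beta+\e)n$. If this set were large, a small random displacement of the points would make one of its members too short.

\begin{lemma}\label{few}
For each $\eta>0$ there is an $\e>0$ such that w.h.p.\ $\cX$ satisfies
\[
\Pr(|\cN_\e|>e^{\eta n}\mid\cX)\le2e^{-\e^2n/4}.
\]
\end{lemma}
\begin{proof}
We first show that $\Pr(|\cN_\e|\le e^{\eta n})\ge1/2$ if $\e$ is small. For a tour $H$, let $g_v(H)$ be the sum of the unit vectors pointing to $v$ from its two neighbors, and let $g(H)=(g_v(H))_v\in\mathbb R^{2n}$.

Let $\xi=(\xi_v)_v$ be a standard Gaussian vector, and let $\lambda=\e^{1/4}$. Displace each $v$ by $\lambda\xi_v$, and fold the plane back onto the square by reflections. The new points are again independent and uniform, and folding increases no distance. Since $|x+y|\le|x|+\langle x,y\rangle/|x|+|y|^2/(2|x|)$, the new length of $H$ is at most
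\[
\ell(H)+\lambda\langle g(H),\xi\rangle+2\lambda^2\sum_v\frac{|\xi_v|^2}{\min_{u\ne v}|uv|}.
\]
The last sum has expectation $O(n)$. Defects have not changed, so \eqref{holder} for the new instance shows that with probability at least $0.99$,
\[
\max_{H\in\cN_\e}\langle g(H),-\xi\rangle\le C\e^{1/4}n.
\]
For a set of instances of probability at least $0.98$, the median over $\xi$ of this maximum obeys the same bound. The maximum is $2\sqrt n$-Lipschitz in $\xi$, so its mean is within $O(\sqrt n)$ of its median. Sudakov's inequality \cite{LT} says that $N$ vectors at mutual distance at least $\rho$ have expected Gaussian maximum at least $c\rho\sqrt{\log N}$. Hence, for each $a>0$, there are at most $\exp(C\e^{1/2}n/a^2)$ tours $H_0\in\cN_\e$ such that every $H\in\cN_\e$ has $\|g(H)-g(H_0)\|_2\le a\sqrt n$ for one of them.

Fix a large $L$. Call $v$ {\em generic} if different pairs of neighbors within distance $L$ of $v$ give values of $g_v$ at least $b$ apart. Away from the boundary, the number of points within distance $L$ has bounded mean and their directions are independent and uniform, so these values are almost surely distinct. We can therefore choose $b=b(L)>0$ so that, with probability at least $0.99$, all but $n/L$ vertices are generic.

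Put $a=b/\sqrt L$. A tour in $\cN_\e$ has at most $Cn/L$ edges longer than $L$. So $\|g(H)-g(H_0)\|_2\le a\sqrt n$ implies $|H\setminus H_0|\le Cn/L$. With probability at least $0.99$ we have $\sum_ee^{-|e|/L}\le CL^2n$, where the sum is over all edges. Then at most $e^{Cn/L}(CL^2n)^j/j!$ sets of $j$ edges have total length at most $Cn$. So each $H_0$ accounts for at most
\[
\sum_{j\le Cn/L}\binom nje^{Cn/L}\frac{(CL^2n)^j}{j!}\le\exp\left(\frac{Cn\log L}L\right)
\]
tours. Taking $L$ large and then $\e$ small proves our first assertion.

Now choose $\e$ with $\Pr(|\cN_{3\e}|\le e^{\eta n/2})\ge1/2$. Observation \ref{move} and \eqref{blow}, with $s=n^{0.51}$, give $|\cN_{2\e}|\le e^{\eta n}$ w.h.p. So w.h.p.\ $\cX$ is such that this event has conditional probability at least $1/2$. Apply \eqref{blow} again, conditionally on $\cX$ and with $s=\e n/2$.
\end{proof}

The same last step, applied to \eqref{holder} with $2\delta$, shows that for fixed $\delta$, w.h.p.\ $\cX$ satisfies
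\begin{equation}\label{holderexp}
\Pr\big(Z(\delta n)<(\beta-C\delta^{0.52})n\mid\cX\big)\le2e^{-\delta^2n/4}.
\end{equation}

\section{Proof of Theorem \ref{gap}}\label{sec:gap}
Let $\D$ be a small constant and let $\eta=\D^3$. Take $\e\le\D/10$ no larger than the value given by Lemma \ref{few}. In this section $C$ and $c$ do not depend on $\D$, and $o(\cdot)$ refers to $\D\to0$. The constants in $e^{-\Omega(n)}$ may depend on $\D$.

Put $G_1=\D^{-0.01}$ and $r=\D^{-0.1}$. We use a grid of {\em cells} of side $r$ and a grid of {\em boxes} of side $\D^{-1/2}$. Let $N(v)$ be the number of points in the cell of $v$. By Chebyshev's inequality, w.h.p.
\begin{equation}\label{cells}
\sum_v\log\max\{1,N(v)/(2r^2)\}\le\D n,
\end{equation}
and there are at most $CG_1^6n$ pairs of edges whose ends form a set of diameter at most $3G_1$. Fix $\cX$ with these two properties, which also satisfies \eqref{consec}, Lemma \ref{few}, and \eqref{holderexp} for $\delta=6\D$.

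Apart from an event of probability $e^{-\Omega(n)}$, each of $\chi,\chi'$ has at most $e^{\eta n}$ good tours and has $Z(6\D n)\ge(\beta-C\D^{0.52})n$. We discard that event.

Suppose first that $\tau\ge10\D$, and let $H$ be good for $\chi$. Each of its $n$ colors is absent from $H$ under $\chi'$ with probability $\tau(1-1/q)(1-\tau/q)^{n-1}\ge\tau/3$. By McDiarmid's inequality, at least $\tau n/4$ of them are absent, except with probability $e^{-c\D^2n}$. The defect of $H$ under $\chi'$ is then at least $\tau n/4-\e n>2\D n$. So every tour that is rainbow under $\chi'$ omits more than $2\D n$ edges of $H$. A union bound over the good $H$ finishes this case.

From now on $\tau\le10\D$. By the Chernoff bound and the same union bound, we may also assume that no tour good for $\chi$ or for $\chi'$ has more than $20\D n$ resampled edges. We record one consequence of the lower bound on $Z(6\D n)$.

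\begin{lemma}\label{rematch}
Let $H$ be good for $\chi$ or $\chi'$, and let $S\subseteq H$ have at most $2\D n$ edges. For every pairing $M$ of the $2|S|$ ends of these edges,
\[
\ell(S)\le\ell(M)+C\D^{0.52}n.
\]
In particular, $\ell(S)\le C_0\sqrt\D\,n$ for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
Replacing $S$ by $M$ gives at most $2\D n$ disjoint cycles, where loops and double edges count as cycles. While there is more than one, two points $u,v$ that are consecutive on the space-filling curve lie on different cycles. Replace edges $uu',vv'$ of these cycles by $uv,u'v'$. This merges them at a cost of at most $2|uv|$. By \eqref{consec} the total cost is at most $C\D^{0.995}n$. The final tour has defect at most $6\D n$, so its length is at least $(\beta-C\D^{0.52})n$. This gives the inequality. For the last statement, take $M$ from a short cycle through the ends.
\end{proof}

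\subsection{Marked exchanges}
Let $H$ be a tour of length at most $(\beta+\e)n$. An edge is {\em huge} if it is longer than $(G_1\D)^{-1/2}=\D^{-0.495}$. A box is {\em busy} if it contains more than $\D^{-0.7}$ ends of huge edges of $H$. Since $H$ has at most $C\D^{0.495}n$ huge edges, there are $o(\D)n$ busy boxes. A vertex is a {\em target} if it is within distance $r$ of an end of a huge edge of $H$, that end lying in a box that is not busy.

An {\em exchange} from $H$ consists of a tour $H'$ with
\[
\D n\le|H'\setminus H|\le2\D n\qquad\text{and}\qquad\ell(H'\setminus H)\le C_0\sqrt\D\,n,
\]
together with a decomposition of $H\triangle H'$ into closed trails that alternate between {\em removed} edges (those of $H$) and {\em added} edges (those of $H'$). Such a decomposition exists because each vertex meets equally many edges of the two kinds. Every trail has at least two added edges. Each trail is given a root and a direction in which it starts with a removed edge. Its last edge is called {\em closing}.

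For $2\le G\le G_1$, a {\em $G$-marking} of an exchange is a set of nonclosing added edges $uv$, traversed from $u$ to $v$, each of which satisfies one of the following:
\begin{enumerate}[(a)]
\item $G<|uv|\le(G\D)^{-1/2}$;
\item $|uv|>G$ and $v$ is a target;
\item $uv$ and the next two edges of its trail have length at most $G$, and the next added edge is unmarked.
\end{enumerate}
Roughly, a step of a trail has $1/\D$ choices, which just balances the probability $O(\D)$ that the added edge has an available color. A marked step has $G$ times fewer choices.

\begin{lemma}\label{marks}
There is an absolute constant $C_1$ such that for each $G\in[2,G_1]$ the following holds with probability $1-e^{-\Omega(n)}$. No exchange from a tour good for $\chi$ to a tour good for $\chi'$ has a $G$-marking with more than $C_1\D n/\log G$ edges.
\end{lemma}
\begin{proof}
We cannot simply take a union bound over the good tours, because their number depends on the colors of the added edges. We get around this with a random sampling argument in the manner of Clarkson and Shor \cite{CS}.

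Create a {\em plain token} of weight $\D$ for every edge, and a {\em long token} of weight $G\D$ for every edge longer than $G$. Create a {\em double token} of weight $G\D^2$ for every two edges whose ends form a set of diameter at most $3G$. A token {\em covers} its one or two edges. If $\ell(H)\le(\beta+\e)n$, then the weights of the tokens that cover an edge of $H$ sum to at most
\begin{equation}\label{tokens}
\D n+G\D\cdot\ell(H)/G+CG_1^7\D^2n\le C\D n.
\end{equation}
For a set $B$ of tokens, let $w(B)$ be the product of their weights and let $\overline B$ be the set of edges they cover.

Let $X$ be an exchange from $H$ together with a $G$-marking. Let $T_X$ be its set of added edges and $h_X$ its number of marked edges. Define a set $B_X$ of tokens as follows. Take the long token of each marked edge of type (a) or (b). Take the double token of each marked edge of type (c) and the next added edge. Take the plain token of every other added edge. Each edge of $T_X$ is covered exactly once, and
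\begin{equation}\label{weight}
w(B_X)=\D^{|T_X|}G^{h_X}.
\end{equation}

\begin{claim}\label{paths}
For each $X$ we have $\sum_{X'}w(B_{X'}\setminus B_X)\le e^{C\D n}$, where the sum is over all marked exchanges from $H$.
\end{claim}
\begin{proof}
Put $\psi(u,v)=(1+\sqrt\D\,|uv|)^{-3}\,r^2/N(v)$. Summing cell by cell gives, for each $u$,
\[
\sum_v\psi(u,v)\le\frac C\D,\qquad\sum_{v:\,|uv|\le(G\D)^{-1/2}}\psi(u,v)\le\frac C{G\D},\qquad\sum_{v\text{ a target}}\psi(u,v)\le C\D^{-0.7}r^2\le\frac C{G\D}.
\]
For the third sum, note that each box that is not busy produces targets in at most $9\D^{-0.7}$ cells. Now define
\begin{align*}
\phi(u,v)&=\one[uv\in T_X]+\D\psi(u,v)\Big(1+G\,\one\big[|uv|\le(G\D)^{-1/2}\text{ or $v$ is a target}\big]\Big),\\
\nu(u)&=\one[u\text{ meets }T_X]+\D.
\end{align*}
Then $\sum_v\phi(u,v)\le C$ and $\sum_u\nu(u)\le5\D n$.

Write $w(B_{X'}\setminus B_X)$ as a product over the added edges of $X'$. An edge covered by a token of $B_X\cap B_{X'}$ contributes $1$, and it lies in $T_X$. Any other edge contributes $G\D$ if marked and $\D$ if not. So a closing edge contributes at most the value of $\nu$ at the root of its trail. A nonclosing edge $uv$ contributes at most $\phi(u,v)\max\{1,1/\psi(u,v)\}$. By \eqref{cells}, the product of these maxima is at most
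\[
\exp\big(3\sqrt\D\,\ell(T_{X'})\big)\cdot2^{2\D n}e^{2\D n}\le e^{C\D n}.
\]

Give a trail the weight $\nu(\text{root})\prod\phi(u,v)$, with the product over its nonclosing added edges. Each removed edge can be chosen in at most two ways, and the closing edge is determined. So the marked trails with $i$ added edges have total weight at most $5\D n\,C_2^i$, for an absolute constant $C_2\ge1$. Finally, $X'$ is an unordered set of distinct marked trails with at most $2\D n$ added edges in all. The total weight of such sets is at most
\[
(2C_2)^{2\D n}\exp\Big(5\D n\sum_{i\ge1}2^{-i}\Big)\le e^{C\D n}.\qedhere
\]
\end{proof}

For an edge set $T$ disjoint from $H$, let $\pi(H,T)$ be the probability that $H$ is good for $\chi$ and that at most $e^{\eta n}$ tours avoiding $T$ are good for $\chi$. This event does not involve the colors on $T$. Moreover $\pi(H,T)$ is nondecreasing in $T$, and for every $T$,
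\begin{equation}\label{sumpi}
\sum_{H:\,H\cap T=\emptyset}\pi(H,T)\le e^{\eta n}.
\end{equation}

Let $B$ contain each token independently, with probability equal to its weight. Let $B^H$ consist of the tokens of $B$ that cover no edge of $H$. Let $Y$ count the marked exchanges $X$ from $H$ with $B_X\subseteq B^H$. Claim \ref{paths} says that $\E(Y\mid B_X\subseteq B^H)\le e^{C\D n}$. By Jensen's inequality,
\[
w(B_X)\le e^{C\D n}\,\E\big(\one[B_X\subseteq B^H]/Y\big),
\]
where $0/0=0$. Multiply by $\pi(H,T_X)$ and sum over $X$. Using first monotonicity and then \eqref{tokens}, we get
\[
\sum_Xw(B_X)\pi(H,T_X)\le e^{C\D n}\,\E\,\pi\big(H,\overline{B^H}\big)\le e^{C\D n}\,\E\Big(\one[H\cap\overline B=\emptyset]\,\pi(H,\overline B)\Big).
\]
Now sum over all $H$ of length at most $(\beta+\e)n$. By \eqref{sumpi},
\begin{equation}\label{total}
\sum_{H,X}w(B_X)\pi(H,T_X)\le e^{C\D n}.
\end{equation}

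Fix $H$ and an exchange $X$ from $H$ to $H'$. Expose both colorings, and the set of resampled edges, outside $T_X$. Suppose $H$ is good for $\chi$ and has at most $20\D n$ resampled edges. Then $H\cap H'$ has at least $n-22\D n$ colors under $\chi'$. For $H'$ to be rainbow, every edge of $T_X$ must take one of the at most $23\D n$ other colors. So, outside the events we have discarded, the probability that $H$ and $H'$ are both good is at most $\pi(H,T_X)(23\D)^{|T_X|}$. By \eqref{weight} and \eqref{total}, the sum of this over all $H$ and all $X$ with $h_X>C_1\D n/\log G$ is at most
\[
23^{2\D n}e^{C\D n}e^{-C_1\D n}.
\]
This is at most $e^{-\D n}$ when $C_1$ is large.
\end{proof}

\subsection{Finding a large marking}
Choose an absolute constant $G_0\ge2$ with $8C_1/\log G_0\le1/10$. Assume the conclusion of Lemma \ref{marks} for $G_0$ and $G_1$. By symmetry we may also assume it with $\chi$ and $\chi'$ interchanged.

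Suppose that $H,H'$ are good for $\chi,\chi'$ and that $\D n\le|H'\setminus H|\le2\D n$. Fix a decomposition of $H\triangle H'$ into alternating closed trails. By Lemma \ref{rematch}, it gives exchanges from $H$ to $H'$ and from $H'$ to $H$.

If roots and directions are chosen at random, then an added edge is nonclosing and traversed in a prescribed direction with probability at least $1/4$. So Lemma \ref{marks} gives the first two of the following bounds.
\begin{enumerate}[(A)]
\item For $G\in\{G_0,G_1\}$, at most $8C_1\D n/\log G$ edges of $H\triangle H'$ have length in $(G,(G\D)^{-1/2}]$. For $G=G_1$ this is $o(\D)n$.
\item Only $o(\D)n$ huge added edges have a target as an end.
\item There are only $o(\D)n$ runs of three consecutive edges (added, removed, added) in which all three have length at most $G_1$.
\end{enumerate}
For (C), choose the roots so that at least half of these runs begin with a nonclosing edge. Then mark the first edges of the runs that begin at odd-numbered added edges, or of those that begin at even-numbered ones, whichever are more numerous.

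\begin{claim}\label{short}
$\ell(H\triangle H')=o(\sqrt\D)\,n$.
\end{claim}
\begin{proof}
The edges of $H\triangle H'$ that are not huge have total length at most $4\D^{0.505}n$. So by symmetry it is enough to treat the set $S$ of huge added edges. By Lemma \ref{rematch}, it is enough to find a pairing of their ends of length $o(\sqrt\D)n$.

Deleting the huge edges cuts the trails that contain them into walks, possibly trivial, which we call {\em links}. Each link joins two ends of huge edges. When both are ends of edges of $S$, pair them. These pairs have total length at most $4\D^{0.505}n$.

Each remaining end $v$ of an edge of $S$ is linked to an end of a huge edge of $H$. By (A), only $o(\D)n$ links contain an edge longer than $G_1$. At most $4\D^{1.09}n$ links have more than $\D^{-0.09}$ edges. Every other link has length at most $r$, and then $v$ is a target or lies in or next to a busy box. By (B), it follows that all the remaining ends lie in a set of $o(\D)n$ boxes.

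Pair them inside these boxes, leaving at most one over in each. A box with $j$ ends costs at most $C\D^{-1/2}\sqrt j$. By the Cauchy--Schwarz inequality, the total is at most
\[
C\D^{-1/2}\sqrt{4\D n\cdot o(\D)n}=o(\sqrt\D)\,n.
\]
The $o(\D)n$ ends left over can be paired at a cost of $C\sqrt{n\cdot o(\D)n}=o(\sqrt\D)\,n$.
\end{proof}

By Claim \ref{short}, only $o(\D)n$ edges of $H\triangle H'$ are longer than $(G_0\D)^{-1/2}$. By (A), at most $\D n/10+o(\D)n$ are longer than $G_0$. There are at least $\D n$ runs (added, removed, added), one for each removed edge, and each edge lies in at most two of them. So at least $0.7\D n$ runs consist of edges of length at most $G_0\le G_1$. For small $\D$ this contradicts (C), and Theorem \ref{gap} is proved.\qed

\section{Proof of Theorem \ref{hard}}\label{sec:hard}
Take $\D,\e,c$ from Theorem \ref{gap}. Choose a constant $\e_0\le\min\{\e,\D/5\}$ such that $\e_0\beta\le\e/2$ for all large $n$. By Theorem \ref{length}(a), w.h.p.\ $\cX$ satisfies Theorem \ref{gap} and is such that $(1+\e_0)Z(0)\le(\beta+\e)n$ with conditional probability $1-o(1)$. Fix such an $\cX$.

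Let $\mathcal S$ be the set of colorings $\chi$ that have a good tour $H(\chi)$ with $\|f(\chi)-\one_{H(\chi)}\|_2^2\le\e_0n$, and let $p=\Pr(\mathcal S)$. It is enough to prove that $p^3\le C(1/n+I(f)/n^2)$, and we may assume $p>0$. Let $M$ be the least positive even integer that is at least $40\D I(f)/(\e_0np^2)$, and put $\tau=20\D/M$.

Let $f=\sum_Sf_S$ be the orthogonal (Efron--Stein) decomposition, indexed by sets of edges. Then $I(f)=2\sum_S|S|\,\E\|f_S\|_2^2$, and a $\tau$-pair satisfies
\[
\E\|f(\chi)-f(\chi')\|_2^2=2\sum_S\big(1-(1-\tau)^{|S|}\big)\E\|f_S\|_2^2\le\tau I(f).
\]
The same decomposition of $\one_{\mathcal S}$ shows that $\Pr(\chi,\chi'\in\mathcal S)\ge p^2$. Call the pair {\em steady} if $\chi,\chi'\in\mathcal S$ and $\|f(\chi)-f(\chi')\|_2^2\le\e_0n$. By Markov's inequality, it is steady with probability at least $p^2-\tau I(f)/(\e_0n)\ge p^2/2$.

Let $\chi_0,\dots,\chi_M$ be the stationary Markov chain whose steps are $\tau$-pairs. Let $P$ be its transition operator restricted to steady steps. This operator is self-adjoint and $M$ is even. So the spectral theorem and Jensen's inequality give
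\[
\Pr(\text{all steps are steady})=\langle1,P^M1\rangle\ge\langle1,P1\rangle^M\ge(p^2/2)^M.
\]
In a steady step the two tours have symmetric difference at most $9\e_0n$, by the triangle inequality. So if all steps are steady, then $|H(\chi_i)\setminus H(\chi_0)|$ starts at $0$ and changes by at most $\D n$ at a time. Either it visits $[\D n,2\D n]$, or it ends below $\D n$.

Now $(\chi_0,\chi_i)$ is a $\tau_i$-pair with $\tau_i=1-(1-\tau)^i$, and $\tau_M\ge1-e^{-20\D}\ge10\D$. So in both cases the conclusion of Theorem \ref{gap} fails for some $i$. Hence $(p^2/2)^M\le Me^{-cn}$, which gives
\[
cn\le M\log(4/p^2)\le\frac{2M}p\le\frac Cp\left(1+\frac{I(f)}{np^2}\right).
\]
This rearranges to the required bound.\qed

\section{Observations and open questions}\label{sec:open}
Theorem \ref{hard} requires the number of spare colors to be a small multiple of $n$. The proof uses this when it confines the colors of the added edges to a set of size $O(\D n)$. We do not know whether the barrier persists for $q=\alpha n$ with $\alpha$ a large constant.

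We have not optimized $\e_0$, and our value is tiny. What is the best approximation ratio that can be achieved with total influence $o(n^2)$?

Some easy problems have overlap gaps \cite{LS}, so a polynomial time algorithm of a quite different kind remains conceivable. By Theorem \ref{hard}, it would have to be as sensitive to the colors, up to a constant factor, as exhaustive search is. Can such an algorithm be ruled out under a standard hypothesis of average-case complexity?

\end{document}
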